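# Recovering a trapped Bose condensate from its normal-mode frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov equations assign a spectrum to a trapped dilute condensate. I prove that this assignment can be inverted in three settings, with the trap, chemical potential, density and interaction strength all unknown. For spherical traps of arbitrary shape, the frequencies in a sparse sequence of angular-momentum sectors determine the system. For mirror-symmetric axisymmetric traps that are harmonic outside a ball and have an irrational aspect ratio, any infinite set of azimuthal sectors suffices. For spherical traps that are harmonic outside a ball, the lowest (surface) branch alone suffices, and an exact formula gives the radius at which two systems first differ.

## 1. INTRODUCTION

Bogoliubov found the excitations of a uniform dilute Bose gas in 1947 [1], and Gross and Pitaevskii extended the theory to nonuniform condensates [2]. The first measurements of normal modes in trapped gases [3] agreed with calculations based on these equations [4]. Reviewing the subject in 1996, Fetter [5] compared the modes to those of a star. He suggested that they might reveal the interior of a condensate, as they do in helioseismology.

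The forward problem, from trap to spectrum, now has a rigorous many-body foundation [6,7]. The inverse problems studied for the Gross-Pitaevskii equation use other data, such as a prescribed wave function [8] or vortex trajectories [9]. I know of no earlier uniqueness theorem based on the Bogoliubov frequencies.

The closest results concern a single linear equation.

- Grosse and Martin [10] recover a confining potential from the s-wave levels together with the wave functions at the origin.
- Gobin, Grébert, Helffer and Nicoleau [11] recover a radial potential in a ball from the complete Dirichlet spectra for a set of angular momenta with $\sum1/l=\infty$. Their proof rests on a fixed-energy scattering theorem of Ramm, which has a local form due to Daudé and Nicoleau [12].
- Semiclassical spectra, known for all small $\hbar$, determine monotone radial potentials and generic symmetric analytic perturbations of a planar oscillator [13].
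- Spectral rigidity is known for spherical planetary models [14].

Here there are two coupled equations with two unknown coefficients, and the data are frequencies alone at one value of $\hbar$. Section 2 collects the basic estimates. Section 3 treats general spherical traps without the condition $\sum 1/l=\infty$. Section 4 recovers a nonanalytic function of two variables from the spectrum of an axisymmetric trap. Section 5 uses only one frequency per angular momentum, and Sec. 6 lists open questions.

Several ideas are borrowed: joint spectra in axisymmetric inverse problems [15], averaging over periodic motion [16], Kato smoothing [17], and local Borg-Marchenko uniqueness [18].

## 2. THE BOGOLIUBOV EQUATIONS AND THEIR TRACES

Choose units in which the kinetic energy is $-\nabla^2$. Scale the condensate wave function $\psi$ so that $n=\psi^2$ is the Hartree potential. Then
$$(-\nabla^2+V-\mu+n)\psi=0,\qquad \int n\,d^3r=8\pi aN,\tag{1}$$
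where $a>0$ is the scattering length. For a continuous trap with $V\to\infty$, the positive ground state is unique, inherits the symmetries of $V$, is $C^1$, and decays faster than any exponential [6].

Set $W=V-\mu+2n$ and $L=-\nabla^2+W$. The normal modes satisfy
$$M\begin{pmatrix}u\\v\end{pmatrix}=E\sigma_3\begin{pmatrix}u\\v\end{pmatrix},\qquad M=\begin{pmatrix}L&-n\\-n&L\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{2}$$
Two systems, labeled 1 and 2, are said to *coincide* if $V_1-\mu_1=V_2-\mu_2$ and $n_1=n_2$. They then have the same $aN$ as well. This is all that Eq. (2) can determine.

We work in one sector at a time.

- For a spherical trap, $L=-\partial_r^2+l(l+1)/r^2+W$ on $L^2(dr)$, with $l\ge1$. Put $d=1$.
- For an axisymmetric trap, $L=-\partial_\rho^2-\partial_z^2+(m^2-\frac14)/\rho^2+W$ on $L^2(d\rho\,dz)$, with $m\geq1$. Put $d=2$.

In these sectors $L-n>0$, since its ground state $\psi$ lies in the sector $0$. Hence $M>0$, and $\sigma_3M$ is self-adjoint in the inner product defined by $M$. Its eigenvalues are $\pm E_k$, with $0<E_0\le E_1\le\cdots$. Moreover $E_0\ge\inf\operatorname{spec}(L-n)$, which tends to infinity with $l$ or $m$.

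Write $\lambda_k(A)$ for the ordered eigenvalues of an operator $A$, and $\lambda_k=\lambda_k(L)$. Constants $C$ do not depend on the sector. Standard operator facts are taken from [19].

For $h=-\partial_r^2+c/r^2+U$, with $c>0$ and $U$ continuous and bounded below, the Feynman-Kac formula reads
$$e^{-th}(r,r)=\frac1{\sqrt{4\pi t}}\,\mathbb E\Big[1_{X>0}\exp\Big(-tc\int_0^1X^{-2}-t\int_0^1U(X)\Big)\Big].\tag{3}$$
Here $X=r+\sqrt{2t}\,b$, and $b$ is a standard Brownian bridge. If $t\to0$ and $tc\to\kappa$, dominated convergence gives
$$\sqrt{4\pi t}\,\operatorname{Tr}[f e^{-th}]\to\int_0^\infty f(r)e^{-\kappa/r^2}dr\qquad(f\in L^1).\tag{4}$$
The same formula in $d$ dimensions gives, for $f\ge0$ and $0<t\le1$,
$$\operatorname{Tr}[fe^{-tL}]\le Ct^{-d/2}\|f\|_1 .\tag{5}$$
This bound also holds after a bounded change of the potential.

**Lemma 1.** *If $0<\Lambda\le E_k$, then $\lambda_k(L-n^2/\Lambda)\le E_k\le\lambda_k$. For $\Lambda\ge1$ and $0<t\le1$,*
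$$\sum_{E_k\ge\Lambda}(\lambda_k-E_k)e^{-tE_k}\le C\Lambda^{-1}t^{-d/2}.\tag{6}$$

*Proof.* The operator $M^{-1/2}\sigma_3M^{-1/2}$ has eigenvalues $\pm1/E_k$. The number of $E_k$ below $E>0$ is therefore the number of negative eigenvalues of $M-E\sigma_3$. Equivalently, it is the number of negative eigenvalues of the Schur complement
$$S(E)=L-E-n(L+E)^{-1}n.\tag{7}$$
Since $L-E-n^2/E\le S(E)\le L-E$, the first claim follows from the min-max principle.

For the second, let $\lambda_k'=\lambda_k(L-n^2/\Lambda)$. Each term in Eq. (6) is at most $Ct^{-1}(e^{-t\lambda_k'}-e^{-t\lambda_k})$. The sum of these bounds over all $k$ is
$$\frac C\Lambda\int_0^1\operatorname{Tr}\big[n^2e^{-t(L-\theta n^2/\Lambda)}\big]d\theta,$$
and Eq. (5) applies. ∎

## 3. ARBITRARY SPHERICAL TRAPS

**Theorem 1.** *Let $V_1,V_2$ be continuous and radial, with $cr^\epsilon-C\le V_i\le C(1+r)^p$ for some $c,\epsilon,p>0$. Let $l_1<l_2<\cdots$ satisfy $l_{j+1}/l_j\to1$. If the frequencies agree, with multiplicity, in every sector $l_j$, then the two systems coincide.*

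For example, the perfect squares $l_j=j^2$ suffice. The proof first finds $W$ and then separates the density from the trap.

### 3.1 The effective potential

Fix an integer $P$ with $2P>p+1$, and numbers $0<\kappa_0<\dots<\kappa_P$. As $t\to0$, the hypothesis on $l_j$ allows us to choose $P+1$ available sectors with $t\,l(l+1)\to\kappa_0,\dots,\kappa_P$. In each of them, Eq. (6) with $\Lambda=E_0\to\infty$ gives
$$\sum_ke^{-tE_k}=\operatorname{Tr}e^{-tL}+o(t^{1/2}).$$
The heat traces of $L_1$ and $L_2$ thus differ by $o(t^{1/2})$.

Take the $P$th divided difference of these traces in the variable $t\,l(l+1)$. Let $D_t(x)$ be the corresponding divided difference of $\kappa\mapsto e^{-\kappa x}$. By the mean value theorem, $|D_t(x)|\le C\min(1,x^P)$. With $J_i=\int_0^1W_i(X)$, Eq. (3) yields
$$\int_0^\infty dr\;\mathbb E\Big[1_{X>0}\,D_t\Big(\int_0^1X^{-2}\Big)\frac{e^{-tJ_1}-e^{-tJ_2}}t\Big]\to0.$$

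Put $b_*=\sqrt2\max|b|$. For $t\le1$, the integrand is bounded by
$$C(1+r+b_*)^p\big[\min(1,r^{-2P})+1_{b_*>r/2}\big].$$
This is integrable because $b_*$ has a Gaussian tail. We may therefore let $t\to0$ under the integral, and then let all the $\kappa_j$ merge. The result is
$$\int_0^\infty(W_1-W_2)\,r^{-2P}e^{-\kappa/r^2}dr=0\qquad\text{for all }\kappa>0 .$$
This is a Laplace transform in $r^{-2}$, so $W_1=W_2$.

### 3.2 The density

Both systems now have the same $L$. For $\zeta>\max_i\|n_i\|_\infty$, define for each system
$$G=(L-i\zeta)^{-1},\qquad Q=n^{1/2}Gn^{1/2},\qquad \Sigma(\zeta)=\sum_{j\ge1}\frac1j\operatorname{Tr}(QQ^*)^j .$$
By Eq. (5), $n^{1/2}G$ is Hilbert-Schmidt, with norm tending to zero as $\zeta\to\infty$. Also $\|Q\|\le\|n\|_\infty/\zeta$.

Let $R=(\sigma_3M-i\zeta)^{-1}$ and $R_0=\operatorname{diag}(G,-G^*)$. Expand $R$ in the off-diagonal part of $\sigma_3M$. The odd terms have zero trace, and the even terms sum to
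$$\operatorname{Tr}(R-R_0)=-i\,\Sigma'(\zeta).$$
The $\lambda_k$ grow at least as a power of $k$, so $R^j$ is trace class for large $j$. By Lidskii's theorem, its trace depends only on the $E_k$. Differentiating the last identity $j-1$ times shows that $\Sigma_1-\Sigma_2$ is a polynomial in $\zeta$. It tends to zero at infinity, so $\Sigma_1=\Sigma_2$.

Now take $\zeta=yl^2$ with $y>0$ fixed, and let $l=l_j\to\infty$. Then $\Sigma=\|Q\|_{\rm HS}^2(1+O(l^{-4}))$. With $n_{jk}$ the matrix elements of $n$ in the eigenbasis of $L$,
$$l^3\|Q\|_{\rm HS}^2=\int\frac{d\varrho_l(x,x')}{(x-iy)(x'+iy)},\qquad \varrho_l=\frac1l\sum_{j,k}|n_{jk}|^2\delta_{(\lambda_j/l^2,\,\lambda_k/l^2)}.$$
The Feynman-Kac formula gives the limit of the Laplace transform of $\varrho_l$:
$$\frac1l\operatorname{Tr}\big[e^{-\kappa L/l^2}n\,e^{-\kappa'L/l^2}n\big]\to\frac1{\sqrt{4\pi(\kappa+\kappa')}}\int_0^\infty n^2e^{-(\kappa+\kappa')/r^2}dr.\tag{8}$$
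The limit depends only on $\kappa+\kappa'$. Hence $\varrho_l$ converges vaguely to a measure $\varrho$ on the diagonal.

By Eq. (5), each marginal of $\varrho_l$ gives $[0,x]$ a mass at most $C\sqrt x$ for $x\ge1$. The Cauchy-Schwarz inequality then controls the tails uniformly in $l$, and
$$l^3\,\Sigma(yl^2)\to\int\frac{d\varrho(x)}{x^2+y^2}.$$
This Stieltjes transform determines $\varrho$, and Eq. (8) then determines $n^2$. Thus $n_1=n_2$, and $V-\mu=W-2n$ agrees as well. ∎

## 4. AXISYMMETRIC TRAPS

**Theorem 2.** *Let $V_i=\rho^2+\alpha^2z^2+w_i(\rho,z)$, with $\alpha>0$ irrational. Let $w_i\in C_c^\infty(\mathbb R^3)$ be axisymmetric and even in $z$. If the frequencies agree, with multiplicity, for infinitely many $m\geq1$, then the two systems coincide.*

No smallness or analyticity is required of $w_i$. The aspect ratio $\alpha=\sqrt8$ of the JILA trap [3] is admissible.

The idea is to evaluate the spectral sum at times when the radial oscillator returns to its initial state but the axial oscillator does not. Write
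$$L+\mu=H=H_0+q,\qquad H_0=h+H_z,\qquad q=w+2n,$$
$$h=-\partial_\rho^2+\frac{m^2-\frac14}{\rho^2}+\rho^2,\qquad H_z=-\partial_z^2+\alpha^2z^2.$$
By elliptic regularity, $q$ is a Schwartz function on $\mathbb R^3$, and it is even in $z$.

The eigenvalues of $h$ are $e_j=4j+2m+2$. Differentiating them in $m$ shows that every normalized eigenfunction satisfies
$$\|\rho^{-1}\varphi_j\|^2=1/m.\tag{9}$$

### 4.1 Reduction to a single operator

As quadratic forms, $|q|\le C\rho^{-2}\le CH_0/m^2$. Lemma 1 therefore gives $E_0=2m+2+\alpha-\mu+O(1/m)$, so $\mu_1=\mu_2$.

Fix $\kappa>0$ and a positive integer $J$, and set
$$\beta=t-iT,\qquad t=\kappa/m^2,\qquad T=J\pi/2.$$
We have
$$\Big|\sum_k e^{-\beta E_k}-\operatorname{Tr}e^{-\beta L}\Big|\le|\beta|\sum_k(\lambda_k-E_k)e^{-tE_k}=O(\sqrt m).$$
For the terms with $E_k\ge m^{3/2}$, this is Eq. (6) with $\Lambda=m^{3/2}$. For the others, use Eq. (6) with $\Lambda=m$ and with $m^{-3/2}$ in place of $t$. Along the given sequence of $m$, it follows that
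$$\operatorname{Tr}e^{-\beta H_1}-\operatorname{Tr}e^{-\beta H_2}=O(\sqrt m).\tag{10}$$

### 4.2 First-order perturbation theory suffices

**Lemma 2.** *As $m\to\infty$,*
$$\operatorname{Tr}e^{-\beta H}=\operatorname{Tr}e^{-\beta H_0}-\beta\operatorname{Tr}[qe^{-\beta H_0}]+O(\sqrt m\,\ln m).\tag{11}$$

*Proof.* Put $\chi=|q|^{1/2}\le\chi_0(\rho)=C/(1+\rho)$ and
$$B(\zeta)=\chi(H_0-\zeta)^{-1}\chi\operatorname{sgn}q.$$
Let $\Gamma$ be the counterclockwise boundary of the half-strip $\operatorname{Re}\zeta>0$, $|\operatorname{Im}\zeta|<1$.

*Operator norm.* Decompose into eigenspaces of $H_z$. It is then enough to bound $\chi_0(h-\zeta')^{-1}\chi_0$ for $\zeta'$ at distance at least 1 from the $e_j$. By Eq. (9), the levels with $|e_j-\zeta'|\le m$ contribute at most $(C/m)\sum|e_j-\zeta'|^{-1}$. The remaining levels contribute at most $C/m$. Hence
$$\|B(\zeta)\|\le Cm^{-1}\ln m\qquad(\zeta\in\Gamma).\tag{12}$$

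*Hilbert-Schmidt norm.* The $e_j$ are equally spaced, and $H_z$ commutes with $\rho$. Parseval's identity and Eq. (9) give, for every $\Phi$,
$$\int_0^{\pi/2}\|\rho^{-1}e^{\pm isH_0}\Phi\|^2ds=\frac{\pi}{2m}\|\Phi\|^2 .$$
Plancherel's theorem in time then gives
$$\int_{\mathbb R}\|\chi(H_0-E\mp i)^{-1}\Phi\|^2dE\le\frac Cm\|\Phi\|^2.\tag{13}$$
Also, by Eq. (5), $\|1_{H_0\le x}\,\chi\|_{\rm HS}^2\le Cx$ for $x\ge1$.

Take $x=m^{5/2}$ and split the resolvent at $H_0=2x$.

- By Eq. (13), the lower part contributes at most $Cx/m$ to $\int\|B\|_{\rm HS}^2|d\zeta|$ along the horizontal parts of $\Gamma$.
- For $\operatorname{Re}\zeta\le x$, the upper part has squared Hilbert-Schmidt norm at most $C/x$, so it contributes $O(1)$.
- For $\operatorname{Re}\zeta>x$, we have $\|B\|_{\rm HS}^2\le C\operatorname{Re}\zeta$, while $e^{-tx}=e^{-\kappa\sqrt m}$.
- On the vertical segment, $\|B\|_{\rm HS}\le C$.

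Consequently
$$\int_\Gamma e^{-t\operatorname{Re}\zeta}\|B\|_{\rm HS}^2\,|d\zeta|\le Cm^{3/2}.\tag{14}$$

*Terms of order three and higher.* Insert the resolvent expansion into Cauchy's formula and integrate by parts. The error in Eq. (11) becomes
$$-\frac\beta{2\pi i}\int_\Gamma e^{-\beta\zeta}\sum_{j\ge2}\frac{(-1)^j}j\operatorname{Tr}B^j\,d\zeta .$$
By Eqs. (12) and (14), the terms with $j\ge3$ total $O(\sqrt m\ln m)$.

*The second-order term.* The term $j=2$ equals
$$\frac{\beta^2}2\int_0^1\operatorname{Tr}\big[qe^{-\theta\beta H_0}qe^{-(1-\theta)\beta H_0}\big]d\theta.$$
Write $q=\int\hat q(\rho,\xi)e^{i\xi z}d\xi$ in both places. The trace then factors into an axial part and a radial part.

For multiplication operators $f,g$ and either oscillator $A=h$ or $A=H_z$, the Cauchy-Schwarz inequality in the eigenbasis gives
$$\big|\operatorname{Tr}[fe^{-\theta\beta A}ge^{-(1-\theta)\beta A}]\big|^2\le\operatorname{Tr}[|f|^2e^{-tA}]\,\operatorname{Tr}[|g|^2e^{-tA}].\tag{15}$$

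The axial part has $f=e^{i\xi z}$ and $g=e^{i\xi'z}$. By Mehler's formula it is a Gaussian integral, equal to $(2\sinh\alpha\beta)^{-1}$ times the exponential of a quadratic form in $(\xi,\xi')$. By Eq. (15) it is bounded in $(\xi,\xi')$, so the real part of that form is nonpositive. Its modulus is therefore at most $1/(2|\sin\alpha T|)$. This is finite because $\alpha$ is irrational.

The radial part has $f=\hat q(\cdot,\xi)$ and $g=\hat q(\cdot,\xi')$. Equations (5) and (15) bound it by $Cm\|f\|_2\|g\|_2$. A second bound comes from the kernel
$$e^{-bh}(\rho,\rho')=\frac{\sqrt{\rho\rho'}}{\sinh2b}\,I_m\Big(\frac{\rho\rho'}{\sinh2b}\Big)e^{-(\rho^2+\rho'^2)\coth(2b)/2}.$$
Since $|I_m(x)|\le e^{|\operatorname{Re}x|}$, this kernel has modulus at most $\sqrt{\rho\rho'}/|\sinh2b|$ for $\operatorname{Re}b>0$. As $2T\in\pi\mathbb Z$, the radial part is at most $\|\rho f\|_1\|\rho g\|_1/\sin^2(2\theta T)$.

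All these norms of $\hat q$ are integrable in $\xi$. The second-order term is thus bounded by
$$C\int_0^1\min\{m,\sin^{-2}(2\theta T)\}\,d\theta\le C\sqrt m.\qquad∎$$

### 4.3 Inversion

Equations (10) and (11) give $\sqrt t\,\operatorname{Tr}[(q_1-q_2)e^{-\beta H_0}]\to0$. The choice of $T$ makes $e^{-\beta h}$ a constant phase times $e^{-th}$. In addition,
$$\operatorname{Tr}[e^{i\xi z}e^{-\beta H_z}]=\frac{\exp[-\xi^2\coth(\alpha\beta)/4\alpha]}{2\sinh\alpha\beta}.$$
Using Eq. (4) and dominated convergence in $\xi$, we obtain
$$\int d\xi\int_0^\infty d\rho\;(\hat q_1-\hat q_2)\,e^{-\kappa/\rho^2}\exp\Big[-\frac{i\xi^2}{4\alpha}\cot\frac{J\pi\alpha}2\Big]=0\tag{16}$$
for all $\kappa>0$ and $J\ge1$.

Because $\alpha$ is irrational, the numbers $\cot(J\pi\alpha/2)$ are dense in $\mathbb R$. Equation (16) is therefore a vanishing Fourier transform in $\xi^2$ and Laplace transform in $\rho^{-2}$. Since $\hat q_1-\hat q_2$ is even in $\xi$, it vanishes identically. Hence $W_1=W_2=W$.

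Outside a ball $q_i=2\psi_i^2$, so $\psi_1=\psi_2$ there. Everywhere in space,
$$\big[-\nabla^2+W-(\psi_1^2+\psi_1\psi_2+\psi_2^2)\big](\psi_1-\psi_2)=0 .$$
Unique continuation for Schrödinger operators with locally bounded potential [19] gives $\psi_1=\psi_2$ on $\mathbb R^3$. This proves Theorem 2. ∎

## 5. SURFACE MODES ALONE

Let $\varepsilon_l=E_0$ denote the lowest frequency with angular momentum $l$. For two spherical systems, let $r_*$ be the smallest radius outside which both $V-\mu$ and $n$ agree. Set $r_*=\infty$ if there is no such radius.

**Theorem 3.** *Let $V_1,V_2$ be continuous and radial, and equal to $r^2$ for $r\ge R$. For any set $\mathcal L$ of positive integers with $\sum_{l\in\mathcal L}1/l=\infty$,*
$$\limsup_{l\in\mathcal L}\Big(l!\,\big|\varepsilon_l^{(1)}-\varepsilon_l^{(2)}\big|\Big)^{1/2l}=r_* .\tag{17}$$
*In particular, the two systems coincide if $\varepsilon_l^{(1)}=\varepsilon_l^{(2)}$ for all $l\in\mathcal L$.*

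Throughout this section, $s=r^2$, $\nu=l+\frac32$ and $q=V-r^2+2n$.

### 5.1 The outer region

For $r\ge R$, the function $f=r\psi$ satisfies $f''=(r^2-\mu+n)f$. Let $f_0\sim r^{(\mu-1)/2}e^{-r^2/2}$ be the decaying solution with $n$ omitted, and put $g=f/f_0$. For large $r$,
$$g'=-f_0^{-2}\int_r^\infty nf_0^2\,g .$$
Thus $g$ decreases, and $-g'/g\le\int_r^\infty n$. It therefore has a positive limit $A^{1/2}$, and
$$n\sim As^\gamma e^{-s},\qquad\gamma=(\mu-3)/2.$$
Since $n=f_0^2g^2/r^2$, one more integration gives a Volterra equation for $g$, which has at most one bounded solution. Hence $(\mu,A)$ determines $\psi$ for $r\ge R$.

The radial oscillator $H_0=-\partial_r^2+l(l+1)/r^2+r^2$ has levels $2\nu,2\nu+4,\dots$. Its ground state is $u_0=r^{l+1}e^{-s/2}$, with $\|u_0\|^2=\Gamma(\nu)/2$. Write $\varepsilon_l=2\nu-\mu+\delta_l$. By Eq. (7), the amplitude $u$ is the ground state of $H_0+Y$, with eigenvalue $2\nu+\delta_l$, where
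$$Y=q-n(L+\varepsilon_l)^{-1}n .$$

Since $\pm Y\le CH_0/l^2$, the second eigenvalue of $H_0+Y$ exceeds $2\nu+3$ for large $l$. In the normalized state $u_0$, the expectations of $q^2$ and $n^2$ are $O(l^C3^{-l})$. Temple's inequality [19] therefore gives
$$\delta_l=\langle q\rangle+O(l^C3^{-l})\sim2A\,(\nu/2)^\gamma\,2^{-\nu}.\tag{18}$$
The same gap shows that the normalized $u$ and $u_0$ approach each other in $L^2$. Also $\|v\|\le\|nu\|/\varepsilon_l=o(\|u\|)$.

If $(\mu_1,A_1)\ne(\mu_2,A_2)$, both sides of Eq. (17) are infinite. We may thus assume equality, so that $r_*\le R$. The case $r_*=0$ is trivial, so assume $r_*>0$.

### 5.2 Complex angular momentum

Set $u=r^{l+1}e^{-s/2}x(s)$ and $v=r^{l+1}e^{s/2}y(s)$. With $\delta=\delta_l$ and primes denoting $d/ds$, Eq. (2) becomes
$$-4(s^\nu e^{-s}x')'=s^{\nu-1}e^{-s}f_x,\qquad f_x=(\delta-q)x+ne^sy,$$
$$-4(s^\nu e^{s}y')'=s^{\nu-1}e^{s}f_y,\qquad f_y=ne^{-s}x+(2\mu-\delta-q)y .$$
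For an eigenfunction, $x$ and $y$ are bounded at the origin, while $x=O(e^{s/2})$ and $y=O(e^{-s/2})$ at infinity. Therefore
$$x(s)=x(0)-\int_0^sk_1f_x(\tau)\,d\tau,\qquad y(s)=\int_0^\infty k_2f_y(\tau)\,d\tau,\tag{19}$$
where
$$k_1=\tfrac14\tau^{\nu-1}e^{-\tau}\int_\tau^s\eta^{-\nu}e^\eta d\eta,\qquad k_2=\tfrac14\tau^{\nu-1}e^{\tau}\int_{\max(s,\tau)}^\infty\eta^{-\nu}e^{-\eta}d\eta .$$

Now allow complex $\nu$ with $\operatorname{Re}\nu\ge2$, and any $|\delta|\le1$. One integration by parts gives
$$|k_1|\le\frac{e^{s-\tau}}{2|\nu-1|},\qquad|k_2|\le\frac{e^{-(s-\tau)_+}}{2|\nu-1|}.$$
In the norm $\sup_s(e^{-3s/2}|x|+e^{s/4}|y|)$, the integral operator in Eq. (19) thus has norm $O(1/|\nu|)$.

For $\operatorname{Re}\nu\ge\nu_0$, with $\nu_0$ large, there is consequently a unique solution for each value of $x(0)$. Normalize $x(0)=1$. The solution is analytic in $\nu$ and uniformly Lipschitz in $\delta$, and on bounded intervals
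$$x=1+O(1/|\nu|),\qquad y=O(1/|\nu|).\tag{20}$$

We also need the norm of the eigenfunction with this normalization. For real $\nu$ and $\tau\le s\le\nu-2$,
$$k_1=\tfrac14\int_\tau^s(\tau/\eta)^{\nu-2}e^{\eta-\tau}\,\frac{\tau\,d\eta}{\eta^2}\le\tfrac14 .$$
For fixed $\tau$, this tends to zero as $\nu\to\infty$, uniformly in $s$. Since $\nu\delta_l\to0$, and $q$ and $ne^sy$ have integrable majorants, Eq. (19) gives $x\to1$ uniformly on $[0,\nu-2]$.

This interval carries asymptotically half of $\|u_0\|^2$. Together with Sec. 5.1, this shows that $\|u-u_0\|+\|v\|=o(\|u_0\|)$.

### 5.3 The interior

Let $\Delta$ denote the difference between the two systems, and put $s_*=r_*^2$. Using the solutions of Eq. (19) with $\delta=0$, define
$$F(\nu)=\int_0^{s_*}s^{\nu-1}\big[\Delta W(e^{-s}x_1x_2+e^sy_1y_2)-\Delta n\,(x_1y_2+y_1x_2)\big]ds .$$
The symmetry of $M$ gives
$$\Delta\varepsilon_l\int(u_1u_2-v_1v_2)\,dr=\int\big[\Delta W(u_1u_2+v_1v_2)-\Delta n(u_1v_2+v_1u_2)\big]dr.$$
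By Eq. (18) and Sec. 5.2, this becomes
$$\Gamma(\nu)(1+o(1))\,\Delta\varepsilon_l=F(\nu)+O\big(l^C(s_*/2)^\nu\big).\tag{21}$$
Since $F(\nu)=O(s_*^\nu)$, the left side of Eq. (17) is at most $r_*$.

Suppose that it is smaller. Then for some $s_1\in(s_*/2,s_*)$,
$$|F(l+\tfrac32)|\le Cs_1^{\,l}\qquad(l\in\mathcal L\text{ large}).\tag{22}$$
By Eq. (20),
$$F(\nu)=\int_0^{s_*}s^{\nu-1}e^{-s}\Delta W\,ds+\mathcal E(\nu),\qquad|\mathcal E|\le\frac C{|\nu|}\int_0^{s_*}s^{\operatorname{Re}\nu-1}(|\Delta W|+|\Delta n|)\,ds.\tag{23}$$
Hence $s_*^{-\nu}F$ belongs to the Hardy space $H^2$ of the half-plane $\operatorname{Re}\nu>\nu_0$. The Paley-Wiener theorem gives
$$F(\nu)=\int_0^{s_*}s^{\nu-1}p(s)\,ds,\qquad s^{\nu_0}p\in L^2(ds/s).$$

We now use the bounded-moment theorem of Mikusiński and Ryll-Nardzewski [20]. It concerns positive exponents $\beta_j$ with $\inf(\beta_{j+1}-\beta_j)>0$ and $\sum1/\beta_j=\infty$. If $f\in L^1(1,b)$ and the moments $\int_1^bx^{\beta_j}f\,dx$ are bounded, then $f=0$ almost everywhere.

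Applied to Eq. (22) with $x=s/s_1$, it shows that $p=0$ on $(s_1,s_*)$. By Plancherel's theorem, the $L^2$ norm of $F$ on the line $\operatorname{Re}\nu=b$ is then at most $Cs_1^b$.

The functions $r\psi_i$ solve $f''=(W_i-f^2/r^2)f$ with the same Cauchy data at $r_*$. Gronwall's inequality therefore gives
$$|\Delta n(s)|\le C\int_s^{s_*}|\Delta W|\,ds'\qquad(s_1\le s\le s_*).\tag{24}$$
Put
$$\mathcal N(b)^2=\int_{s_1}^{s_*}s^{2b}|\Delta W|^2\,ds/s,$$
and take $L^2$ norms in Eq. (23) along $\operatorname{Re}\nu=b$. The first term has norm at least $c\,\mathcal N(b)$. The function $1/|\nu|$ has norm $\sqrt{\pi/b}$, so Eq. (24) bounds the norm of $\mathcal E$ by $Cb^{-1/2}[s_1^b+\mathcal N(b)]$.

For large $b$ we conclude that $\mathcal N(b)\le Cs_1^b$. This forces $\Delta W=0$ on $(s_1,s_*)$, and then $\Delta n=0$ there by Eq. (24). That contradicts the definition of $r_*$ and proves Theorem 3. ∎

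## 6. SOME OPEN QUESTIONS

### 6.1 Less symmetry

Reflection in $z$ preserves the spectrum, so some restriction in Theorem 2 is necessary. Without mirror symmetry, Eq. (16) still determines the even part of $W$. I do not know whether the odd part is determined up to reflection. The argument also leaves open rational aspect ratios, and spectra given without the labels $l$ or $m$.

### 6.2 Finite data

The theorems establish uniqueness within the mean-field equations (1) and (2), from exact data in infinitely many sectors. They give no error bound for finitely many measured frequencies. Equation (17) shows that the high-$l$ surface branch is a very insensitive probe, because a change confined to $r\le r_*$ shifts it by at most about $r_*^{2l}/l!$. Stability estimates that use several branches would be valuable.

### 6.3 Condensates with vortices

For a vortex state, $M$ need not be positive, and the equations for $u$ and $v$ have different centrifugal terms. Lemma 1 then needs modification. It would be interesting to know whether the spectrum determines both the trap and the circulation.

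## REFERENCES

[1] N. N. Bogoliubov, J. Phys. (USSR) **11**, 23 (1947).

[2] E. P. Gross, Nuovo Cimento **20**, 454 (1961); L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961).

[3] D. S. Jin *et al.*, Phys. Rev. Lett. **77**, 420 (1996); M.-O. Mewes *et al.*, *ibid.* **77**, 988 (1996).

[4] M. Edwards *et al.*, Phys. Rev. Lett. **77**, 1671 (1996); S. Stringari, *ibid.* **77**, 2360 (1996).

[5] A. L. Fetter, arXiv:cond-mat/9609257.

[6] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[7] P. Grech and R. Seiringer, arXiv:1205.5259; P. T. Nam and A. Triay, arXiv:2106.11949.

[8] B. A. Malomed and Y. A. Stepanyants, arXiv:1003.2701.

[9] R.-Y. Lai, R. Shankar, D. Spirn and G. Uhlmann, arXiv:1606.07352.

[10] H. Grosse and A. Martin, Nucl. Phys. B **148**, 413 (1979).

[11] D. Gobin, B. Grébert, B. Helffer and F. Nicoleau, arXiv:2509.26485.

[12] A. G. Ramm, Commun. Math. Phys. **207**, 231 (1999); T. Daudé and F. Nicoleau, arXiv:1502.02276.

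[13] K. Datchev, H. Hezari and I. Ventura, arXiv:1010.4835; V. Guillemin, A. Uribe and Z. Wang, arXiv:1109.0567.

[14] M. V. de Hoop, J. Ilmavirta and V. Katsnelson, arXiv:1705.10434.

[15] D. Gurarie, J. Math. Phys. **36**, 1934 (1995).

[16] A. Weinstein, Duke Math. J. **44**, 883 (1977).

[17] T. Kato, Math. Ann. **162**, 258 (1966).

[18] B. Simon, Ann. of Math. **150**, 1029 (1999); F. Gesztesy and B. Simon, arXiv:math/9910089.

[19] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. II and IV (Academic Press, 1975, 1978).

[20] J. Mikusiński and C. Ryll-Nardzewski, Studia Math. **13**, 51 (1953).
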